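\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\allowdisplaybreaks

\title{A decentralised medium access algorithm with asymmetric routing: stability conditions and instability at arbitrarily small load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\N{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cH{{\mathcal H}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{sp}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We study the decentralised medium access algorithm of Shneer and Stolyar in finite multi-hop networks. For an arbitrary interference graph we prove stability under the natural load condition whenever the routing matrix commutes with the load-weighted interference matrix. The threshold is exact if all nodes have the same exit probability. This contains both the single-hop and the symmetric multi-hop stochastic stability theorems of Shneer and Stolyar, and proves their conjecture for a circle with asymmetric routing. The cyclic inequality they proposed as a route to that conjecture is shown to be false. We also show that the result does not extend to all routing matrices: a network on a regular graph, with equal arrival rates and equal loads, can be transient at an arbitrarily small fraction of the natural threshold.
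\end{abstract}

\section{Introduction}

Transmitters in a wireless network share a medium, and those close to each other cannot use it at the same time. These conflicts are recorded in an interference graph. We consider the following access algorithm, introduced by Shneer and Stolyar \cite{SS}. In every time slot the messages in the network are ranked uniformly at random. A message is sent if it outranks all others at its own node and at the adjacent nodes. If $X_i$ messages are waiting at node $i$, and $\N_i$ consists of $i$ and its neighbours, then node $i$ transmits with probability
\begin{equation}\label{eq:rate}
\varphi_i(X)=\frac{X_i}{\sum_{j\in\N_i}X_j}.
\end{equation}

Let $\lambda_i$ be the load of node $i$, that is, the mean number of transmissions per slot required of it. The \emph{natural condition} for stability is that $\lambda_i<\varphi_i(p)$ for all $i$, for some vector $p$. The main theorem of \cite{SS} (Theorem 1 there) says that it is sufficient in any finite \emph{single-hop} network, where a message leaves after one transmission.

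In a \emph{multi-hop} network a transmitted message may join another queue. Here \cite[Theorem 5]{SS} covers one family: a regular graph with equal arrival rates, on which messages perform simple random walks. In \cite[Section 7]{SS} similar results are expected to hold more generally. Specifically, it is conjectured that a circle on which messages always move to the right is stable if the common load is below $1/3$. A cyclic inequality that would imply this is also conjectured.

The rates \eqref{eq:rate} also govern the interference queueing networks of Sankararaman, Baccelli and Foss \cite{SBF}. Moment and tail bounds for these were obtained in \cite{SS2,BS}, and \cite{SS2} also treats infinite multi-hop networks, again with symmetric routing. Instability of single-hop networks outside the natural region is the subject of Popineau and Shneer \cite{PS}. We are not aware of earlier work on the conjectures above, or on sufficiency of the natural condition for general routing.

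Our first result extends the main theorem of \cite{SS} to every routing matrix that commutes with the interference matrix weighted by the loads. This includes single-hop networks, simple random walks on regular graphs, and all translation-invariant networks on circles and tori. In particular the conjecture for the circle is true, although the proposed inequality is not.

The proof uses the relative entropy between the vectors $(x_i)$ and $(\lambda_i\sum_{j\in\N_i}x_j)$ as a Lyapunov function. The idea of handling routing by an entropy comes from Bramson \cite{Br96}, who used it for processor sharing, and from Massouli\'e \cite{Ma}, who used it for proportional fairness. In those models the gradient of the entropy is the logarithm of the ratio of service rate to load. Here the gradient has a second term, caused by interference, which can work against stability. We control it by a maximum principle.

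It is then natural to ask whether the natural condition is sufficient for \emph{all} routing matrices, as it is for proportional fairness \cite{Ma}. Our second result says that it is not, even after the loads are reduced by any constant factor. The example keeps every assumption of \cite[Theorem 5]{SS}, except that the simple random walk is replaced by another doubly stochastic walk along the edges. Instability caused by a travelling backlog goes back to Lu and Kumar \cite{LK} and Rybko and Stolyar \cite{RS}, and instability at arbitrarily small load is known for FIFO networks \cite{Br94,BGL}. Our construction is in that tradition.

Section \ref{sec:model} sets up the model, Section \ref{sec:results} states the results, and Section \ref{sec:fluid} reduces them to statements about fluid paths. The results on the natural threshold are proved in Section \ref{sec:stable} and the counterexamples in Section \ref{sec:counter}. Section \ref{sec:open} lists what remains open.

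{\bf Basic notation.} We write $\|x\|=\sum_i|x_i|$, and $\one$ for the vector of ones. Inequalities, quotients and logarithms of vectors are taken coordinate by coordinate, and $0/0=0$. The spectral radius of a matrix $B$ is $\spr(B)$.

\section{Model and notation}\label{sec:model}

The interference graph is a connected undirected graph on $\{1,\dots,N\}$. Put $A_{ij}=1$ if $j\in\N_i$ and $A_{ij}=0$ otherwise. Thus $A$ is symmetric with unit diagonal, and $\varphi(x)=x/Ax$.

In each slot, transmissions are first chosen by the algorithm above. A message transmitted by node $i$ then moves, independently of everything else, to node $j$ with probability $P_{ij}$, or leaves with the \emph{exit probability} $P_{i0}=1-\sum_{j\ge1}P_{ij}$. We assume $\spr(P)<1$. Single-hop networks correspond to $P=0$. Finally, new messages arrive. The vectors of arrivals in different slots are independent and identically distributed, with finite mean $\alpha>0$.

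The queue lengths $X(n)$ form a Markov chain, which we assume to be irreducible. (This holds, for instance, for independent Poisson arrivals.) The network is \emph{stable} if the chain is positive recurrent.

The load vector $\lambda$ solves $\lambda=\alpha+P^T\lambda$. Set
\[
\Lambda=\diag(\lambda),\qquad K=A\Lambda,\qquad \rho=\spr(K).
\]
The natural condition is equivalent to $\rho<1$. Indeed, $\lambda<\varphi(p)$ gives $p>0$ and $K^Tp<p$, hence $\rho<1$. Conversely, the Perron vector $p$ of $K^T$ satisfies $\lambda=\rho\,\varphi(p)$.

Call a network \emph{homogeneous} if the graph is $(m-1)$-regular and
\[
\alpha=(\beta/k)\one,\qquad P=(1-1/k)Q,
\]
where $\beta>0$, $k\ge1$ and $Q$ is doubly stochastic. In this case $\lambda=\beta\one$ and $\rho=m\beta$.

\section{Main results}\label{sec:results}

\subsection{Stability under the natural condition}

\begin{theorem}\label{thm:main}
Suppose that $PK=KP$.
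\begin{itemize}
\item[(i)] If $\rho<1$, the network is stable.
\item[(ii)] If $\rho>1$ and all exit probabilities are equal, the network is transient.
\end{itemize}
\end{theorem}

For $P=0$, part (i) is \cite[Theorem 1]{SS}, and part (ii) is the converse conjectured there and considered in \cite{PS}.

The hypothesis does not require the graph to be regular or the loads to be equal. For example, it holds if $P$ is $1-1/k$ times a convex combination of automorphisms of the graph that preserve $\alpha$. It also holds, for any graph and any load vector, if $P=cK$ with $c\ge0$ and $cA\lambda<\one$; here $\alpha_i=\lambda_i(1-c(A\lambda)_i)$. For homogeneous networks $K=\beta A$, and we obtain the following.

\begin{corollary}\label{cor:hom}
A homogeneous network with $QA=AQ$ is stable if $\beta<1/m$ and transient if $\beta>1/m$. This applies to every connected Cayley graph of a finite abelian group with any translation-invariant $Q$. In particular, on a circle with the same routing rule at all nodes the threshold is $1/3$.
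\end{corollary}

The last statement proves the stability conjecture of \cite[Section 7]{SS}, and also allows hops of any length. The choice $Q=(A-I)/(m-1)$ gives \cite[Theorem 5]{SS}, and shows that its threshold is exact.

For reversible routing, a short argument gives a further result in which commutation is not needed.

\begin{proposition}\label{prop:rev}
Suppose that $\lambda<\varphi(p)$ and that $\pi_iP_{ij}=\pi_jP_{ji}$ for all $i,j$, where $\pi_i=p_i/(Ap)_i^2$. Then the network is stable. In particular, on an $(m-1)$-regular graph with symmetric $P$ and arbitrary arrival rates, the condition $\max_i\lambda_i<1/m$ implies stability.
\end{proposition}

\subsection{Counterexamples}

The commutation hypothesis cannot be removed from Theorem \ref{thm:main}, or even from Corollary \ref{cor:hom}, at the cost of a constant factor in the load.

\begin{theorem}\label{thm:counter}
For every $\varepsilon\in(0,1/4]$ there exist a connected $(m-1)$-regular graph and a doubly stochastic matrix $Q$ supported on its edges with the following property. For all sufficiently large $k$, the homogeneous network with $\beta=\varepsilon/m$, and hence $\rho=\varepsilon$, is transient.
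\end{theorem}

The inequality conjectured in \cite[Section 7]{SS} asserts that the sum below is always non-negative. It would make $\sum_ix_i^2$ a Lyapunov function on the circle.

\begin{proposition}\label{prop:cyclic}
For all sufficiently large $N$ there is a vector $x>0$ such that, with indices taken modulo $N$,
\[
\sum_{i=1}^N\frac{x_i(x_i-x_{i+1})}{x_{i-1}+x_i+x_{i+1}}<0 .
\]
\end{proposition}

\section{Fluid limits}\label{sec:fluid}

\subsection{Fluid paths}

A \emph{fluid path} is a function $x:[0,\infty)\to\R_+^N$ of the form
\[
x(t)=x(0)+\alpha t-(I-P^T)D(t),
\]
where $D(0)=0$, each $D_i$ is non-decreasing and $1$-Lipschitz, and $D_i'(t)=\varphi_i(x(t))$ at every $t>0$ with $(Ax(t))_i>0$. If $x(t)$ is a fluid path, so is $x(ct)/c$ for $c>0$.

\begin{lemma}\label{lem:ode}
For a fluid path and any $t>0$, either $x(t)=0$, or $x(t)>0$ and
\begin{equation}\label{eq:ode}
x'(t)=(I-P^T)\bigl(\lambda-\varphi(x(t))\bigr).
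\end{equation}
\end{lemma}

{\bf Proof of Lemma \ref{lem:ode}.} Suppose that $x(t)\ne0$ has a zero coordinate. As the graph is connected, $x_i(t)=0<(Ax(t))_i$ for some $i$. Near $t$ we then have $D_i'<\alpha_i/2$, so $x_i$ is strictly increasing there. It is therefore negative just before $t$, which is impossible. Equation \eqref{eq:ode} now follows from the definition. \qed

\medskip
Define $W(n)$ by
\[
X(n)=X(0)+\alpha n-(I-P^T)\sum_{l<n}\varphi(X(l))+W(n).
\]
It is the sum of a centred random walk, coming from the arrivals, and a martingale with bounded increments. The strong law of large numbers and Azuma's inequality give, for every $\zeta>0$,
\begin{equation}\label{eq:noise}
\P\bigl(\|W(n)\|\le\zeta(r+n)\text{ for all }n\bigr)\to1\quad\text{as }r\to\infty,\text{ uniformly in }X(0).
\end{equation}

\begin{lemma}\label{lem:limit}
Consider realisations $X^{(r)}$ of the chain, indexed by a sequence $r\to\infty$. Suppose that $X^{(r)}(0)/r$ is bounded and that $\max_{n\le rT}\|W^{(r)}(n)\|/r\to0$ for every $T$. Then a subsequence of $X^{(r)}(\lfloor rt\rfloor)/r$ converges to a fluid path, uniformly on compact sets.
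\end{lemma}

{\bf Proof of Lemma \ref{lem:limit}.} The functions $\int_0^t\varphi_i(X^{(r)}(\lfloor rs\rfloor))\,ds$ are non-decreasing and $1$-Lipschitz. Along a subsequence they converge to functions $D_i$, and then the rescaled realisations converge too. The formula for $D_i'$ holds because $\varphi_i$ is $0$-homogeneous and is continuous where $(Ax)_i>0$. \qed

\subsection{Stability and transience}

\begin{lemma}\label{lem:stab}
Let $V:\R_+^N\to\R_+$ be continuous, smooth in the interior, and zero only at the origin. Suppose that for some $c>0$ every fluid path satisfies $(V(x(t)))'\le-c$ whenever $t>0$ and $x(t)>0$. Then the network is stable.
\end{lemma}

{\bf Proof of Lemma \ref{lem:stab}.} By Lemma \ref{lem:ode}, $V(x(t))$ decreases at rate at least $c$ on any interval where $x\neq0$. So there is $T$ such that $x(T)=0$ whenever $\|x(0)\|=1$. By \eqref{eq:noise} and Lemma \ref{lem:limit}, $\|X(\lfloor rT\rfloor)\|/r\to0$ in probability as $r=\|X(0)\|\to\infty$. These variables are uniformly integrable, being at most $1$ plus the number of arrivals divided by $r$. Hence their expectations tend to $0$. By the standard criterion of \cite{RS} (see also \cite[Section 4.4]{SS}), this implies positive recurrence. \qed

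\medskip
For transience we use a variant of the fluid criteria of Meyn \cite{Me} and Puhalskii and Rybko \cite{PR}. We prove it in the form needed here.

\begin{lemma}\label{lem:trans}
Let $\cO$ be a non-empty, bounded, relatively open subset of $\R_+^N$. Suppose that for every fluid path starting in the closure of $\cO$ there are $t>0$ and $s>1$ such that $x(t)\in s\cO$ and $x$ does not vanish on $[0,t]$. Then the network is transient.
\end{lemma}

{\bf Proof of Lemma \ref{lem:trans}.} We claim that some integer $T\ge1$ has the following property. If $r\ge T$, and a realisation satisfies $X(0)\in r\cO$ and $\max_{n\le rT}\|W(n)\|\le r/T$, then there are $1\le n\le rT$ and $r'\ge(1+1/T)r$ with
\[
X(n)\in r'\cO,\qquad \min_{l\le n}\|X(l)\|\ge r/T.
\]
Otherwise, choose a violating realisation for each $T$. By Lemma \ref{lem:limit}, a rescaled subsequence converges to a fluid path starting in the closure of $\cO$. Take $t$ and $s$ for this path. Since $\cO$ is open, $n=\lfloor rt\rfloor$ and $r'=sr$ have the required properties far enough along the subsequence. This contradiction proves the claim.

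Take $r_0\ge T$ so large that $r_0\cO$ contains an integer point and the event in \eqref{eq:noise}, with $r=r_0$ and $\zeta=1/(6T^3)$, has positive probability. Start the chain from that point, and work on that event. We apply the claim repeatedly to get times $0=n_0<n_1<\cdots$ and scales $r_j$ with
\[
X(n_j)\in r_j\cO,\qquad r_{j+1}\ge(1+1/T)r_j,\qquad n_{j+1}-n_j\le Tr_j .
\]
The claim does apply at time $n_j$, because $n_j\le T\sum_{i<j}r_i\le T^2r_j$, and so for $n\le Tr_j$
\[
\|W(n_j+n)-W(n_j)\|\le2\zeta(r_0+n_j+n)\le r_j/T.
\]
On $[n_j,n_{j+1}]$ we have $\|X\|\ge r_j/T$. Thus $\|X(n)\|\to\infty$ with positive probability. \qed

\section{Commuting and reversible routing}\label{sec:stable}

\subsection{An entropy inequality}

We use the inner product $\ip{g}{h}=\sum_i\lambda_ig_ih_i$. With respect to it $K$ is self-adjoint, and the adjoint of $P$ is $P^*=\Lambda^{-1}P^T\Lambda$. The matrix $P^*$ is non-negative, with row sums $1-\alpha_i/\lambda_i<1$.

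Add an index $0$ for the outside of the network, and define the mean flows
\[
c_{00}=0,\qquad c_{0i}=\alpha_i,\qquad c_{ib}=\lambda_iP_{ib}\qquad(1\le i\le N,\ 0\le b\le N).
\]
They are balanced: $\sum_bc_{ab}=\sum_bc_{ba}$ for every $a$. Hence $\sum_{a,b}c_{ab}(h_a-h_b)=0$ for any numbers $h_0,\dots,h_N$. If $g$ and $h$ are extended by $g_0=h_0=0$, then $\ip{g}{(I-P)h}=\sum_{a,b}c_{ab}g_a(h_a-h_b)$. Put
\[
\kappa(a,b)=a\log(a/b)-a+b\ge0 .
\]
The last two identities give, for all $g$ and all $u>0$, with $u_0=1$,
\begin{align}
\ip{g}{(I-P)g}&=\tfrac12\sum_{a,b}c_{ab}(g_a-g_b)^2\ \ge\ \tfrac12\sum_i\alpha_ig_i^2,\label{eq:quad}\\
\ip{u-\one}{(I-P)\log u}&=\sum_{a,b}c_{ab}\,\kappa(u_a,u_b).\label{eq:ent}
\end{align}

For $u>0$ write $U=\diag(u)$ and $w=u-\one$, and define
\[
\Psi(u)=\ip{w}{(I-P)(\log u-Kw)}.
\]
This will be the rate of decrease of the Lyapunov function. The next lemma is the main step of the stability proof.

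\begin{lemma}\label{lem:key}
If $PK=KP$ and $\rho<1$, then $\inf\{\Psi(u):\ u>0,\ \spr(UK)=1\}>0$.
\end{lemma}

{\bf Proof of Lemma \ref{lem:key}.} Let $\cU=\{u>0:\spr(UK)\le1\}$. This set contains $\one$. It is bounded, because $u_i\lambda_i=(UK)_{ii}\le1$ on it. The sum \eqref{eq:ent} is at least $\alpha_i\kappa(1,u_i)$, which tends to infinity as $u_i\downarrow0$. So the sublevel sets of $\Psi$ in $\cU$ are compact. Since $\Psi(\one)=0$ and $\spr(K)<1$, it is enough to show that $\one$ is the only minimiser of $\Psi$ on $\cU$.

Let $u$ be a minimiser, and put
\[
z=(2I-P-P^*)w.
\]
Using $PK=KP$, we find that the gradient of $\Psi$ with respect to $\ip{\cdot}{\cdot}$ is
\[
\nabla\Psi=(I-P)\log u+U^{-1}(I-P^*)w-Kz.
\]
Decreasing a coordinate of $u$ keeps it in $\cU$, so $\nabla\Psi\le0$. Also, as $\log t\ge1-1/t$,
\begin{equation}\label{eq:log}
((I-P)\log u)_i=\sum_{b=0}^NP_{ib}\log\frac{u_i}{u_b}\ \ge\ \sum_{b=0}^NP_{ib}\Bigl(1-\frac{u_b}{u_i}\Bigr)=\frac{((I-P)w)_i}{u_i}.
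\end{equation}
Therefore
\begin{equation}\label{eq:sub}
z-UKz\le U\nabla\Psi\le0.
\end{equation}

Suppose first that $\spr(UK)=1$. The left Perron vector of the irreducible matrix $UK$ is strictly positive and annihilates $z-UKz$. Hence equality holds in \eqref{eq:sub}, and so in \eqref{eq:log}, in every coordinate. This means that $u_i=u_b$ whenever $P_{ib}>0$. The outside can be reached from every node, so $u=\one$. This contradicts $\rho<1$.

Thus $\spr(UK)<1$. Then $(I-UK)^{-1}$ is a non-negative matrix, and \eqref{eq:sub} gives $z\le0$. All row sums of $(P+P^*)/2$ are less than $1$, so $(2I-P-P^*)^{-1}$ is non-negative as well. We conclude that $w\le0$, that is, $u\le\one$.

For $a,b\in(0,1]$ we have $\kappa(a,b)\ge(a-b)^2/2$, by Taylor's formula in $a$. Comparing \eqref{eq:ent} with \eqref{eq:quad}, we get
\[
\Psi(u)\ge\ip{w}{(I-P)(I-K)w}.
\]
The operator $I-K$ is self-adjoint and positive definite. Its square root is a polynomial in $K$, and so commutes with $P$. The right-hand side therefore equals $\ip{g}{(I-P)g}$ with $g=(I-K)^{1/2}w$. By \eqref{eq:quad} it is positive unless $w=0$. As $\Psi(u)\le\Psi(\one)=0$, we obtain $u=\one$. \qed

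\subsection{Proof of Theorem \ref{thm:main}(i)}

Consider the function
\[
V(x)=\sum_i\kappa\bigl(x_i,\lambda_i(Ax)_i\bigr)=\sum_i\Bigl(x_i\log\frac{\varphi_i(x)}{\lambda_i}-x_i+\lambda_i(Ax)_i\Bigr),
\]
with $0\log0=0$. It is continuous on $\R_+^N$, because $x_i\log\varphi_i=(Ax)_i\,\varphi_i\log\varphi_i$ and $\varphi_i\in[0,1]$. It is non-negative and vanishes only if $x=\Lambda Ax$. As $\rho<1$, this forces $x=0$.

For $x>0$ put $u=\varphi(x)/\lambda$. By the symmetry of $A$,
\[
\frac{\partial V}{\partial x_j}=\log u_j-(A\varphi(x))_j+(A\lambda)_j=(\log u-Kw)_j .
\]
Equation \eqref{eq:ode} reads $x'=-(I-P^T)\Lambda w$. Hence
\[
(V(x))'=-\Psi(u).
\]
Finally, $UK(x/\lambda)=UAx=x/\lambda$. So $UK$ has a positive eigenvector with eigenvalue $1$, and $\spr(UK)=1$. Lemmas \ref{lem:key} and \ref{lem:stab} complete the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

We find a linearly growing fluid path and show that nearby paths follow it. Write $P=(1-1/k)Q$, where $Q$ is stochastic and commutes with $K$; if $P=0$, take $k=1$ and $Q=I$. The adjoint $Q^*$ also commutes with $K$.

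Let $v>0$ be the Perron vector of $K$. Its eigenvalue is simple, so $v$ is an eigenvector of both $Q$ and $Q^*$. Both eigenvalues equal $\ip{v}{Qv}/\ip{v}{v}$, and this is $1$ because $Q$ is stochastic and $v>0$. Thus $\Lambda v$ is a strictly positive invariant measure of $Q$, and all states of $Q$ are recurrent.

It follows that $\cH=\{g:Qg=g\}$ consists of the vectors that are constant on each communicating class of $Q$. This space is closed under coordinate-wise operations and under $K$. For $g\in\cH$ the matrix $\diag(g)$ commutes with $Q$ and $Q^*$, and so $Q^*g=\diag(g/v)Q^*v=g$.

The map $g\mapsto Kg/(\one+Kg)$ on non-negative vectors is monotone and preserves $\cH$. It maps $\one$ below $\one$. Since $\rho>1$, it maps $cv$ above $cv$ for small $c>0$. Its iterates starting from $\one$ therefore decrease to a fixed point $p\in\cH$ with $p>0$. The fixed-point equation can be written as $\one-p/Kp=p$.

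In the variables $y=x/\lambda$, equation \eqref{eq:ode} becomes
\[
y'=(I-P^*)(\one-y/Ky).
\]
Since $(I-P^*)p=p/k$, one solution is $(1+t/k)p$. The derivative of $y\mapsto y/Ky$ at $p$ is $B^{-1}S$, where
\[
B=\diag\bigl((Kp)_i^2/p_i\bigr),\qquad S=\diag(Kp/p)-K.
\]
Both matrices are self-adjoint and commute with $P^*$. Moreover
\[
\ip{h}{Sh}=\tfrac12\sum_{i,j}A_{ij}\lambda_i\lambda_jp_ip_j\,(h_i/p_i-h_j/p_j)^2\ge0 .
\]

For a fluid path put $h(t)=y(t)-(1+t/k)p$ and $|h|^2=\ip{h}{Bh}$. While $t\le k$ and $|h|$ is small, Taylor's formula and \eqref{eq:quad} give
\[
(|h|^2)'=-\frac{2}{1+t/k}\ip{S^{1/2}h}{(I-P^*)S^{1/2}h}+O(|h|^3)\le C|h|^3
\]
for a constant $C$. So, for small enough $\delta>0$, the bound $|h(0)|\le\delta$ implies that $y>0$ and $|h|<2\delta$ on $[0,k]$. Lemma \ref{lem:trans} now applies with $\cO=\{x:|x/\lambda-p|<\delta\}$, $t=k$ and $s=2$. \qed

\subsection{Proof of Proposition \ref{prop:rev}}

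Let $\Pi=\diag(\pi)$. The matrix $\Pi^{-1/2}P^T\Pi^{1/2}$ is symmetric with spectral radius less than $1$. Hence $(I-P^T)\Pi$ is symmetric and positive definite, and so is its inverse $H$. Along a fluid path with $x>0$,
\[
\tfrac12(x^THx)'=\sum_i\frac{x_i}{\pi_i}\bigl(\lambda_i-\varphi_i(x)\bigr).
\]
By the inequality $a^2/b\ge2a-b$ and the symmetry of $A$,
\[
\sum_i\frac{x_i\varphi_i(x)}{\pi_i}=\sum_i\frac{(Ap)_i^2x_i^2}{p_i(Ax)_i}\ge2x^TAp-p^TAx=x^TAp=\sum_i\frac{x_i\varphi_i(p)}{\pi_i}.
\]
(For a regular graph and $p=\one$ this inequality appears in \cite[Section 6]{SS}.) Thus $(x^THx)'\le-c\|x\|$ for some $c>0$, and Lemma \ref{lem:stab} applies to $(x^THx)^{1/2}$. For the last statement of the proposition take $p=\one$. \qed

\section{Counterexamples: Proofs of Theorem \ref{thm:counter} and Proposition \ref{prop:cyclic}}\label{sec:counter}

The unstable network is built around a ring of stations. Each station has a clique of \emph{hubs}, followed by four stages of \emph{relays}. While the hubs hold a large backlog, their interference keeps almost all the messages they transmit inside the relays. When the hubs run out of messages, the relays quickly pass the whole backlog to the next clique. In this way essentially one clique works at a time, whereas the total load of all the cliques is large.

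\subsection{The network}

Fix $\varepsilon\in(0,1/4]$. Let $J$ be an integer, large in terms of $\varepsilon$, and put
\[
L=J^2,\qquad q=J^7,\qquad m=6Jq^3,\qquad \delta=J^{-3},\qquad\gamma=\delta/100,\qquad\eta=10/q.
\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $J\to\infty$, uniformly in the fluid path and in $k$.

{\bf Core nodes.} There are $q^2$ \emph{lanes}. Each lane has a colour in $\{1,\dots,q\}$, and each colour is used for $q$ lanes. For every lane $c$, station $j\in\{1,\dots,L\}$ and $s\in\{0,\dots,4\}$ there is a \emph{cell} $(c,j,s)$ of nodes. Stations are numbered modulo $L$. A cell with $s=0$ consists of $q$ hubs, labelled $1,\dots,q$. A cell with $s\ge1$ consists of $Jq^2$ relays. Thus a lane has $n_0=L(q+4Jq^2)\le q^3$ nodes. We join by an edge
\begin{itemize}
\item any two nodes of the same lane;
\item any two hubs of the same station;
\item a hub and a relay of the same station, if the label of the hub is the colour of the relay's lane.
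\end{itemize}
The resulting graph is connected, and every neighbourhood has size at most $n_0+q^3+4Jq^3<m$.

{\bf Padding.} Suppose that a core node $v$ needs $d$ more neighbours to have degree $m-1$, so that $1\le d<m$. We give it a private \emph{block} of new nodes. If $d$ is even, the block is a complete graph on $m$ nodes with $d/2$ disjoint edges removed. If $d$ is odd, take a complete graph on $m+1$ nodes, and remove the edges of a path with $d$ inner nodes and a perfect matching of the $m-1-d$ nodes off this path. In both cases $d$ nodes of the block have degree $m-2$ and the others have degree $m-1$. We join those $d$ nodes to $v$.

The whole graph is now connected and $(m-1)$-regular. Let $N$ be its number of nodes.

{\bf Routing.} The cell after $(c,j,s)$ is $(c,j,s+1)$ if $s<4$, and $(c,j+1,0)$ if $s=4$. Under $Q$, a hub sends a message to a uniformly chosen node of the next cell. A relay does the same with probability $1/(Jq)$, and otherwise sends it to a uniformly chosen other node of its own cell. Within a block, messages follow a Hamiltonian cycle, which exists by Dirac's theorem.

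All moves are along edges. The entries of $Q$ from any cell to the next add up to $q$, and are spread evenly over the next cell. So a hub receives total weight $1$, and a relay receives $1/(Jq)$ from the previous cell and $1-1/(Jq)$ from its own. Hence $Q$ is doubly stochastic. We take $\beta=\varepsilon/m$ and any $k\ge Nq$.

\subsection{Proof of Theorem \ref{thm:counter}}

The \emph{mass} of a set of nodes is the sum of $x_v$ over it. \emph{Stage} $(j,s)$ is the union of the cells $(c,j,s)$ over all lanes. Let $M$ be the mass of the core, $h_j$ the mass of stage $(j,0)$, and $y_{j,s}$ the mass of stage $(j,s)$ for $s\ge1$. Let $h_{j,b}$ be the mass of the hubs of station $j$ with label $b$, and put $\Delta_j=\max_bh_{j,b}-\min_bh_{j,b}$.

Let $\cO$ be the set of states such that $1<M<3$ and
\begin{itemize}
\item[(a)] every lane has mass less than $2M/q^2$;
\item[(b)] every block has mass less than $3M/q^2$;
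\item[(c)] $\Delta_j<4M/q^2$ for every $j$;
\item[(d)] $M-h_j<\delta M$ for some $j$.
\end{itemize}
This set is bounded and relatively open. It contains the state with mass $2$ spread evenly over the hubs of one station.

Take a fluid path starting in the closure of $\cO$. We shall find a time $t_3>0$ such that $M>0$ on $[0,t_3]$, $M(t_3)>M(0)$, and (a)--(d) hold at $t_3$. Since (a)--(d) are invariant under scaling, we then have $x(t_3)\in s\cO$ for some $s>1$, and Lemma \ref{lem:trans} gives the theorem.

After rescaling the path and renumbering the stations, we may assume that $M(0)=1$ and $h_1(0)\ge1-\delta$. We work on the time interval $[0,3]$.

\medskip
{\bf Step 1: the flows between stages.} As $|M'|\le N/k\le1/q$, the path does not vanish. By Lemma \ref{lem:ode}, for $t\in(0,3]$ we have $x>0$ and
\begin{equation}\label{eq:err}
x'=(Q^T-I)\varphi(x)+e,\qquad e=\frac{\beta\one-Q^T\varphi(x)}{k},\qquad\int_0^3\|e\|\,dt\le\frac{3N}{k}\le\eta .
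\end{equation}

Let $a=q^2n_0\beta/k\le1/q$ be the total arrival rate into the core. No message changes lane, so
\begin{equation}\label{eq:lane}
\text{every lane has mass at most }(2+at)/q^2\le3/q^2 .
\end{equation}
The mass $Y$ of a block therefore satisfies
\[
kY'\le(m+1)\beta-\frac{Y}{Y+3/q^2}.
\]
The right-hand side is negative for $Y\ge3/q^2$, because $(m+1)\beta<1/2$. So $Y\le3/q^2$ throughout.

The neighbours of a hub $v$ of station $j$ that are not hubs of that station lie in at most $q+1$ lanes and one block. Hence
\begin{equation}\label{eq:hub}
h_j\le(Ax)_v\le h_j+4/q .
\end{equation}
The rate of inflow into $h_{j,b}$ does not depend on $b$. Let $b$ and $b'$ be labels of maximal and minimal mass, so that $h_{j,b'}\le h_j/q$. At almost all times,
\[
\Delta_j'\le-\frac{h_{j,b}}{h_j+4/q}+\frac{h_{j,b'}}{h_j}\le\frac{4/q^2-\Delta_j}{h_j+4/q}.
\]
So $\Delta_j\le4/q^2$ throughout, and $|qh_{j,b}-h_j|\le4/q$ for all $b$. A relay $v$ of station $j$ in a lane of colour $b$ has $h_{j,b}\le(Ax)_v\le h_{j,b}+6/q^2$. Therefore
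\begin{equation}\label{eq:relay}
|q(Ax)_v-h_j|\le\eta .
\end{equation}

Define the flow $f_{j,s}$ out of stage $(j,s)$ as the sum of $\varphi_v(x)$ over that stage, divided by $Jq$ if $s\ge1$. From \eqref{eq:hub} and \eqref{eq:relay},
\begin{equation}\label{eq:flows}
\frac{h_j}{h_j+\eta}\le f_{j,0}\le1,\qquad
\frac{y_{j,s}}{J(h_j+\eta)}\le f_{j,s}\le\frac{y_{j,s}}{J(h_j-\eta)}\quad(1\le s\le4),
\end{equation}
where the last inequality requires $h_j>\eta$.

The $5L$ stages form a cycle. By \eqref{eq:err}, over any time interval the mass of an arc of this cycle changes by the integrated flow into its first stage minus the integrated flow out of its last stage, up to an error of at most $\eta$. We refer to this as \emph{mass balance}. Also $|M-1|\le\eta$.

\medskip
{\bf Step 2: the backlog moves into the relays of station 1.} Let $t_1$ be the first time $t$ at which $h_1(t)=\gamma$, or $\int_0^tf_{1,4}=\gamma$, or $t=2$. Mass balance for the arc from $(2,0)$ to $(j,s)$ gives
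\begin{equation}\label{eq:out}
\int_0^{t_1}f_{j,s}\le\delta+\gamma+\eta\le2\delta\qquad(j\ne1).
\end{equation}
On $[0,t_1]$ we have $h_1\ge\gamma$, so $f_{1,0}\ge3/4$. Together with \eqref{eq:out} for $f_{L,4}$, this yields
\[
h_1(t)\ge\max\bigl\{\gamma,\ \tfrac34(t_1-t)-3\delta\bigr\},\qquad 0\le t\le t_1 .
\]
Taking $t=0$ shows that $t_1<2$. The same bound gives
\[
\theta:=\int_0^{t_1}\frac{dt}{J(h_1-\eta)}=O\Bigl(\frac{\log J}{J}\Bigr).
\]

Put $F_s=\int_0^{t_1}f_{1,s}$, so that $F_0\le2$. For $s\ge1$ we have $y_{1,s}\le2\delta+F_{s-1}$ on $[0,t_1]$, and hence $F_s\le\theta(2\delta+F_{s-1})$ by \eqref{eq:flows}. Thus
\[
F_4=O(\theta\delta+\theta^4)=o(\gamma).
\]
So the only possibility is $h_1(t_1)=\gamma$. As $f_{1,0}\le1$, it follows that $t_1\ge1-\delta-\gamma-\eta>1/2$.

Let $R$ be the total mass of stations $2,\dots,L$. We claim that whenever $R\ge\gamma$, some $f_{j,s}$ with $j\neq1$ is at least $1/2$. If $h_j\ge\eta$ for some $j\neq1$, this holds for $f_{j,0}$. Otherwise, a stage of these stations with mass at least $\gamma/(5L)>\eta$ must consist of relays, and its flow is at least $\gamma/(10LJ\eta)=J/10^4$. This proves the claim.

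By \eqref{eq:out}, the integrals of all these flows over $[0,t_1]$ add up to at most $10L\delta=10/J<1/4$. Hence $R<\gamma$ at some time in $[0,t_1]$. By mass balance from that time on,
\begin{equation}\label{eq:R}
R(t_1)\le\gamma+F_4+\eta\le2\gamma .
\end{equation}

\medskip
{\bf Step 3: the backlog is released to station 2.} Let $Z$ be the mass of the arc from $(2,1)$ round to $(1,0)$, and let $y_1=\sum_{s=1}^4y_{1,s}$. Then $M=Z+y_1+h_2$, and $Z(t_1)\le3\gamma$ by \eqref{eq:R}. For $t\ge t_1$ put
\[
\sigma(t)=\int_{t_1}^t\frac{d\tau}{J(h_1(\tau)+\eta)}.
\]
By \eqref{eq:flows}, $f_{2,0}-f_{1,0}\le\eta/(h_1+\eta)=J\eta\sigma'$. So, as long as $\sigma\le2\sqrt J$,
\begin{equation}\label{eq:Z}
h_1\le Z\le3\gamma+2J^{3/2}\eta+\eta\le4\gamma,
\end{equation}
and consequently $\sigma'\ge1/(5J\gamma)$. Hence $\sigma$ reaches the values $\sqrt J$ and $2\sqrt J$ at times $t_2<t_3<3$, and
\begin{equation}\label{eq:short}
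t_3-t_1\le10J^{3/2}\gamma\le J^{-3/2}.
\end{equation}

Let $G=4y_{1,1}+3y_{1,2}+2y_{1,3}+y_{1,4}$, so that $y_1\le G\le4y_1\le5$. By \eqref{eq:err} and \eqref{eq:flows},
\[
G'\le4f_{1,0}-\sum_{s=1}^4f_{1,s}+4\|e\|\le4f_{1,0}-\tfrac14\sigma'G+4\|e\|.
\]
Therefore, for $t_1\le\tau\le t\le t_3$,
\begin{equation}\label{eq:flush}
y_1(t)\le5\exp\Bigl(-\frac{\sigma(t)-\sigma(\tau)}4\Bigr)+4\int_\tau^tf_{1,0}+4\eta .
\end{equation}

We use this bound twice. With $\tau=t_1$ and \eqref{eq:short}, it shows that $y_1=o(1)$ on $[t_2,t_3]$. On that interval we thus have $h_2\ge1/2+\eta$, and so $f_{2,4}\le2Z/J\le8\gamma/J$. Mass balance for the arc from $(3,0)$ to $(1,0)$ now gives
\[
\int_{t_2}^{t_3}f_{1,0}\le Z(t_2)+8\gamma/J+\eta\le5\gamma .
\]
With $\tau=t_2$, the bound \eqref{eq:flush} then gives $y_1(t_3)\le21\gamma$. Combining this with \eqref{eq:Z},
\begin{equation}\label{eq:conc}
M(t_3)-h_2(t_3)\le25\gamma<\delta .
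\end{equation}

\medskip
{\bf Step 4: the backlog has grown.} For $j\ne1$, the bound $f_{2,0}\le1$ and mass balance give $\int_{t_1}^{t_3}f_{j,s}\le(t_3-t_1)+Z(t_1)+\eta$. With \eqref{eq:out} and \eqref{eq:short}, this yields $\int_0^{t_3}f_{j,s}\le2J^{-3/2}$. In the same way, $f_{1,0}\le1$ gives $\int_0^{t_3}f_{1,s}\le5$ for each $s$. So the mass that leaves the core during $[0,t_3]$ is
\[
\frac1k\int_0^{t_3}\sum_{v\in\text{core}}\varphi_v(x)\le\frac{Jq}{k}\sum_{j,s}\int_0^{t_3}f_{j,s}\le\frac{Jq}{k}\bigl(10\sqrt J+25\bigr).
\]
The core has at least $4LJq^4$ nodes and $t_3>1/2$, so the mass that arrives is
\[
at_3\ge\frac12\cdot4LJq^4\cdot\frac{\varepsilon}{6Jq^3k}=\frac{Jq}{k}\cdot\frac{\varepsilon J}{3}.
\]
For large $J$ the first quantity is less than half of the second. Hence
\[
M(t_3)>1+at_3/2 .
\]
At time $t_3$, condition (a) now follows from \eqref{eq:lane}. Since $M(t_3)>1$, conditions (b) and (c) follow from the bounds $Y\le3/q^2$ and $\Delta_j\le4/q^2$ of Step 1, and (d) follows from \eqref{eq:conc}. This proves Theorem \ref{thm:counter}. \qed

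\subsection{Proof of Proposition \ref{prop:cyclic}}

Take $x_i=f(i/N)$, where $f=g^3$ and
\[
g(t)=1+\frac{\sin2\pi t}{2\pi}-\frac{\sin4\pi t}{4\pi}>0.
\]
The sum in question equals $\sum_i(\varphi_i(x)-1/3)(x_i-x_{i+1})$. By Taylor's formula at the point $i/N$, as $N\to\infty$,
\[
\varphi_i(x)-\frac13=-\frac{f''}{9N^2f}+O(N^{-3}),\qquad x_i-x_{i+1}=-\frac{f'}{N}+O(N^{-2}).
\]
So the sum is $(9N^2)^{-1}\int_0^1f'f''/f+O(N^{-3})$. Integration by parts gives
\[
\int_0^1\frac{f'f''}{f}=\frac12\int_0^1\frac{(f')^3}{f^2}=\frac{27}2\int_0^1(\cos2\pi t-\cos4\pi t)^3\,dt=-\frac{81}{8}.
\]
The sum is therefore $-9/(8N^2)+O(N^{-3})$, which is negative for large $N$. \qed

\section{Open problems}\label{sec:open}

We have not treated the critical case $\rho=1$. We also do not know whether equal exit probabilities are needed in Theorem \ref{thm:main}(ii).

The graphs in Theorem \ref{thm:counter} have large degree, so the natural condition may still be sufficient, without commutation, on particular graphs. Two cases seem especially interesting. One is a circle or a line with one-directional routing and unequal arrival rates. The other is the simple random walk on an arbitrary graph with arbitrary arrival rates, for which Proposition \ref{prop:rev} in general covers only part of the region $\rho<1$.

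\begin{thebibliography}{99}

\bibitem{BS} S. Banerjee and A. Sankararaman. Ergodicity and steady state analysis for interference queueing networks. arXiv:2005.13051, 2020.

\bibitem{BGL} R. Bhattacharjee, A. Goel and Z. Lotker. Instability of FIFO at arbitrarily low rates in the adversarial queueing model. \emph{SIAM J. Comput.} 34 (2005), 318--332.

\bibitem{Br94} M. Bramson. Instability of FIFO queueing networks with quick service times. \emph{Ann. Appl. Probab.} 4 (1994), 693--718.

\bibitem{Br96} M. Bramson. Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. \emph{Queueing Systems} 23 (1996), 1--26.

\bibitem{LK} S. H. Lu and P. R. Kumar. Distributed scheduling based on due dates and buffer priorities. \emph{IEEE Trans. Automat. Control} 36 (1991), 1406--1416.

\bibitem{Ma} L. Massouli\'e. Structural properties of proportional fairness: stability and insensitivity. \emph{Ann. Appl. Probab.} 17 (2007), 809--839.

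\bibitem{Me} S. P. Meyn. Transience of multiclass queueing networks via fluid limit models. \emph{Ann. Appl. Probab.} 5 (1995), 946--957.

\bibitem{PS} P. Popineau and S. Shneer. An instability condition for queueing systems with state-dependent departure rates. arXiv:2304.08853, 2023.

\bibitem{PR} A. A. Puhalskii and A. N. Rybko. Nonergodicity of a queueing network under nonstability of its fluid model. \emph{Probl. Inf. Transm.} 36 (2000), 23--41.

\bibitem{RS} A. N. Rybko and A. L. Stolyar. Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Probl. Inf. Transm.} 28 (1992), 199--220.

\bibitem{SBF} A. Sankararaman, F. Baccelli and S. Foss. Interference queueing networks on grids. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1710.09797.

\bibitem{SS} S. Shneer and A. Stolyar. Stability conditions for a decentralised medium access algorithm: single- and multi-hop networks. \emph{Queueing Systems} 94 (2020), 109--128. Numbering refers to arXiv:1810.08711.

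\bibitem{SS2} S. Shneer and A. Stolyar. Stability and moment bounds under utility-maximising service allocations: finite and infinite networks. arXiv:1812.01435, 2018.

\end{thebibliography}

\end{document}
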